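\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks[1]

\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection\hspace{8pt}}{3pt}{}[.]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ind{\mathbf{1}}
\def\MI{\mathcal{I}}
\def\Var{\operatorname{Var}}
\def\Lip{\operatorname{Lip}}
\renewcommand{\mid}{\,\vert\,}

\title{Sharp rates of entropic chaos\\ for rescaled measures on Kac's sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the speed of entropic chaos for the law $\hat f^N$ of $N$ i.i.d.\ variables with density $f$, rescaled to Kac's sphere. For every $f$ with unit energy and finite entropy, we find the order of the deficit $NH(f\mid\gamma)-H(\hat f^N\mid\sigma^N)$ in terms of two one-particle functionals. We also prove that the deficit always converges in $[0,\infty]$, to $\frac12\log(J/2)+\frac14(m_4-3)$, where $J$ is the Fisher information of scale and $m_4$ is the fourth moment. Under the hypotheses for which Cortez and Tossounian obtained a rate $N^{-\eta}$ with $\eta<1/8$, the optimal rate turns out to be $(\log N)/N$, and we find its best constant. Bounded densities with compact support, in contrast, admit no common rate. We also give rates of chaos in $L^1$ on Besov spaces, and in the sense of Fisher information.
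\end{abstract}

\section{Introduction}

\subsection{Chaotic sequences}

This article is about how fast the entropy of a natural family of measures on Kac's sphere becomes extensive. The sphere
\[
S^{N-1}=\{x\in\RR^N:\ |x|^2=N\}
\]
is the state space of the collision model of Kac \cite{kac}. Its uniform probability measure $\sigma^N$ is the equilibrium of the model, and the standard Gaussian density $\gamma$ is the equilibrium of the limiting kinetic equation. Symmetric probability measures $F^N$ on $S^{N-1}$ are called \emph{$f$-chaotic} when each marginal of fixed order $k$ tends weakly to $f^{\otimes k}$. Carlen, Carvalho, Le Roux, Loss and Villani \cite{cclLV} strengthened this notion by means of the relative entropy $H(\mu\mid\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$.

\begin{defi}[entropic chaos]
An $f$-chaotic sequence $(F^N)$ is \emph{entropically chaotic} to $f$ if $\frac1NH(F^N\mid\sigma^N)\to H(f\mid\gamma)<\infty$.
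\end{defi}

The examples in \cite{cclLV} are obtained by conditioning $f^{\otimes N}$ to the sphere. For these, Hauray and Mischler \cite{hm} proved the rate $N^{-1/2}$ when $f$ lies in some $L^p$, $p>1$, and has six moments. See \cite{ce} for heavy tails and \cite{carrapatoso} for Boltzmann's sphere.

\subsection{Known rates for rescaled measures}

A second construction, which appears in \cite{fg,cf} and was studied systematically by Cortez and Tossounian \cite{ct}, moves the sample radially onto the sphere.

\begin{defi}[rescaled measure and entropy deficit]
A probability density $f$ on $\RR$ is \emph{admissible} if $\int x^2f=1$ and $H(f\mid\gamma)<\infty$. For $X\sim f^{\otimes N}$, let $\hat f^N$ be the law of $\hat X=\sqrt N X/|X|$. The \emph{entropy deficit} is
\[
D_N=NH(f\mid\gamma)-H(\hat f^N\mid\sigma^N).
\]
\end{defi}

Thus $D_N/N$ is the rate of entropic chaos. For every admissible $f$ one has $D_N\ge0$ and $D_N/N\to0$, by \cite[Lemma 26, Theorem 27]{ct}. Suppose also that $f\in L^p$ for some $p>1$, that $f$ has finite Fisher information, and that it has a moment of order $k>4$. Then \cite[Theorem 32]{ct} gives
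\begin{equation}\label{eq:old}
\frac{D_N}{N}\le C\left(N^{-\eta}+N^{-(k/4-1)}\right)\qquad\text{for every }\eta<\frac18\,\frac{k-2}{k+1}.
\end{equation}
We know of no later improvement. The proof of \eqref{eq:old} passes through conditioned measures, and the authors ask whether this detour and the extra hypotheses can be avoided. They also ask for rates of Fisher information chaos, and for chaos in $L^1$ on Besov spaces.

\subsection{Main contribution and structure of the article}

Section \ref{sec:entropic} contains the two main results, which hold for \emph{every} admissible density. Theorem \ref{thm:order} shows that $1+D_N$ is comparable to the sum of a truncated fourth moment and a one-particle functional measuring the roughness of $f$ under dilations. Theorem \ref{thm:limit} shows that
\[
\lim_{N\to\infty}D_N=\frac12\log\frac J2+\frac{m_4-3}4\in[0,\infty],
\qquad J=\int\frac{(f+xf')^2}{f},\quad m_4=\int x^4f .
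\]
So the rate is $O(1/N)$ exactly when $J$ and $m_4$ are finite.

Section \ref{sec:rates} turns this into explicit rates. For $f$ with finite Fisher information and a moment of order $k$, Theorem \ref{thm:rates} replaces \eqref{eq:old} by
\[
\frac{D_N}N\le\frac{\log N}{kN}+\frac CN\quad(k\ge4),\qquad\qquad \frac{D_N}N\le CN^{-(k/2-1)}\quad(2<k<4).
\]
The same orders hold on Besov spaces of any positive smoothness. Theorem \ref{thm:optimal} shows that the constant $1/k$ and the exponent $k/2-1$ are optimal, and that smoothness cannot be dropped altogether. Proposition \ref{prop:general} removes the moment assumptions from the estimates for general sequences in \cite[Theorem 4.17]{hm} and \cite[Theorem 28]{ct}.

Sections \ref{sec:L1} and \ref{sec:fisher} answer the questions on $L^1$ chaos and Fisher information chaos. Section \ref{sec:conclusion} lists what remains open, and the Appendix holds two technical proofs and the examples.

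Our approach is to read $D_N$ as a statement about estimating a scale parameter, and it borrows from that literature. For regular models, the information that a sample carries about a parameter has a classical expansion involving $\frac12\log(NJ/2\pi e)$; see \cite{ih,cb}, and \cite{efroimovich} for the matching inequality. Haussler and Opper \cite{ho} bound this information through Hellinger affinities, and \eqref{eq:hell-lower} is a version of their lower bound. The step that handles arbitrary densities is the two-sided variational estimate of Proposition \ref{prop:variational}, which we have not found in earlier work. Its proof ends with the recursion used for the greedy algorithm in \cite{nwf}.

\subsection{Notation}

\begin{itemize}
\item $X_1,X_2,\ldots$ are i.i.d.\ with density $f$, and $m_k=\EE|X_1|^k$. We write $X=(X_1,\ldots,X_N)$, $Q_N=|X|^2/N$ and $T_N=\frac12\log Q_N$, so that $X=e^{T_N}\hat X$. The index $N$ is dropped when it is fixed.
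\item $f_t(x)=e^{-t}f(e^{-t}x)$ is the density of $e^tX_1$. We put
\[
d(t)=\|\sqrt{f_t}-\sqrt f\|_{L^2},\qquad \rho(t)=\int\sqrt{ff_t}=1-\tfrac12d(t)^2 .
\]
Both functions are even and continuous.
\item $h$ is the differential entropy and $\MI(\cdot\,;\cdot)$ is the mutual information. For $\mu=u\,\nu$, the relative Fisher information is $I(\mu\mid\nu)=\int|\nabla u|^2u^{-1}d\nu$. Derivatives are weak, and the gradient is tangential on $S^{N-1}$.
\item We use two classical inequalities on $\RR$ \cite{stam,dct}. The entropy power inequality states that $e^{2h(U+V)}\ge e^{2h(U)}+e^{2h(V)}$ for independent integrable variables with densities. Stam's inequality states that $e^{2h(p)}\int p'^2/p\ge2\pi e$.
\item For $0<q\le1$, $\mathcal B^q$ is the set of $f\in L^1$ with $\|f(\cdot+z)-f\|_{L^1}=O(|z|^q)$. It is the Besov space $B^q_{1,\infty}$ if $q<1$, and $BV$ if $q=1$. It embeds in some $L^p$ with $p>1$, so its densities of unit energy are admissible.
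\item $\Pi_k$ denotes the marginal on the first $k$ variables, and $W_2$ is the Wasserstein distance for the Euclidean norm. Constants $c,C>0$ never depend on $N$.
\end{itemize}

\section{Entropic chaos}\label{sec:entropic}

Throughout this section $f$ is admissible. We first introduce the functionals that govern the deficit.

\begin{defi}[tail and roughness functionals]
For a probability density $\mu$ on $\RR$, let $f_\mu=\int f_t\,\mu(t)\,dt$ and $K(\mu)=\int H(f_t\mid f_\mu)\,\mu(t)\,dt$. We set
\[
M_N=\int\min(x^4,Nx^2)f(x)\,dx,\qquad
R_N=\inf_\mu\big\{NK(\mu)-h(\mu)\big\}-\frac12\log N,
\]
where $\mu$ ranges over the densities with $\mu\log\mu\in L^1$.
\end{defi}

Note that $K(\mu)=\MI(U;e^UX_1)$ for $U\sim\mu$ independent of $X_1$. So $R_N$ is small when a widely spread random dilation is hard to detect from a single particle.

\begin{defi}[Fisher information of scale]
If $xf$ is locally absolutely continuous on $\RR\setminus\{0\}$, let $J=\int_{\{f>0\}}((xf)')^2/f$. Otherwise let $J=\infty$.
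\end{defi}

We have $J>0$, since $1/|x|$ is not integrable on a half-line. The Cauchy--Schwarz inequality and the Riesz representation theorem in $L^2(f)$ give the dual formula (compare \cite{rr})
\begin{equation}\label{eq:dual}
J=\sup\left\{\frac{(\int x\phi'f)^2}{\int\phi^2f}:\ \phi\in C_c^\infty(\RR\setminus\{0\}),\ \int\phi^2f>0\right\}.
\end{equation}

\begin{thm}[order of the entropy deficit]\label{thm:order}
Let $f$ be admissible. There is a constant $C$, depending only on an upper bound for $H(f\mid\gamma)$, such that for all $N\ge2$ we have $R_N\ge-C$ and
\begin{equation}\label{eq:order}
\frac12R_N+\frac1{33}M_N-C\ \le\ D_N\ \le\ R_N+CM_N .
\end{equation}
Consequently, with another such constant, $C^{-1}(M_N+R_N^+)\le1+D_N\le C(M_N+R_N^+)$.
\end{thm}

\begin{thm}[limit of the entropy deficit]\label{thm:limit}
For every admissible $f$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}D_N=\frac12\log\frac J2+\frac{m_4-3}4\in[0,\infty].
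\end{equation}
The limit vanishes if and only if $f/\gamma$ is a.e.\ constant on each of the two half-lines, and then $D_N=0$ for all $N$.
\end{thm}

Outside this exceptional family, the rate is therefore never faster than $1/N$, and $D_N$ itself is comparable to $M_N+R_N^+$ for large $N$.

We begin by splitting the deficit into two parts. The entropy inequality $\int\phi f\le H(f\mid\gamma)+\log\int e^\phi\gamma$, applied to $\phi=\frac12|\log|x||$, gives
\begin{equation}\label{eq:B}
B:=\EE\big|\log|X_1|\big|\le2H(f\mid\gamma)+C .
\end{equation}
Since $\frac1N\sum_i\log X_i^2\le\log Q_N\le Q_N$, the variable $T_N$ is integrable. In polar coordinates, the conditional density of $T_N$ given $\hat X=\omega$ is
\begin{equation}\label{eq:posterior}
p_\omega(t)=\frac{\prod_ig(e^t\omega_i)}{\int\prod_ig(e^u\omega_i)\,du},\qquad g(x)=|x|f(x).
\end{equation}
For $N\ge1$, define
\[
a_N=-h(T_N\mid\hat X)=\EE\log p_{\hat X}(T_N),\qquad A_N=a_N-\frac12\log N,\qquad E_N=-\frac N2\,\EE\log Q_N .
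\]
Jensen's inequality gives $E_N\ge0$. The next lemma makes the identity of \cite[Lemma 26]{ct} explicit.

\begin{lem}[formula for the deficit]\label{lem:formula}
The variable $\log p_{\hat X}(T_N)$ is integrable, and
\[
0\le D_N=A_N+E_N+\frac12\log\pi+\theta_N,\qquad 0<\theta_N<\frac1{6N}.
\]
\end{lem}

\begin{proof}
Under $\gamma^{\otimes N}$, the direction has law $\sigma^N$ and is independent of $T_N$. The density of $T_N$ is then
\[
\nu_N(t)=\frac{2(N/2)^{N/2}}{\Gamma(N/2)}\,e^{Nt-Ne^{2t}/2}
=\sqrt{\frac N\pi}\,\exp\Big(-\theta_N-\frac N2(e^{2t}-1-2t)\Big),
\]
with $\theta_N$ as stated, by Stirling's formula. The chain rule for relative entropy gives
\[
D_N=\EE H(p_{\hat X}\mid\nu_N)=\EE\log\frac{p_{\hat X}(T_N)}{\nu_N(T_N)}\in[0,NH(f\mid\gamma)].
\]
In particular the last logarithm is integrable. So is $\log\nu_N(T_N)$, and since $\EE Q_N=1$, its mean is $\frac12\log(N/\pi)-\theta_N-E_N$.
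\end{proof}

The term $E_N$ accounts for the tails of $f$. The proof of the following lemma is in the Appendix.

\begin{lem}[the energy term]\label{lem:energy}
For $N\ge2$ we have $\frac1{33}M_N-1\le E_N\le CM_N$, where $C$ depends only on an upper bound for $B$. Moreover, $E_N\to(m_4-1)/4$, whether $m_4$ is finite or not.
\end{lem}

The term $A_N$ accounts for the roughness of $f$.

\begin{prop}[variational bounds]\label{prop:variational}
For $N\ge2$ we have $A_N\ge a_1\ge-B-\log2$, and
\[
\frac12(R_N+a_1)-1\le A_N\le R_N .
\]
\end{prop}

\begin{proof}
Write $\Lambda_N=\inf_\mu\{NK(\mu)-h(\mu)\}=R_N+\frac12\log N$.

\emph{Step 1: $a_N\le\Lambda_N$ for $N\ge1$.} Take $\mu$ with finite entropy and $K(\mu)<\infty$, and let $U\sim\mu$ be independent of $X$. Then
\[
\MI(U;e^UX)\le\int H(f_t^{\otimes N}\mid f_\mu^{\otimes N})\,\mu(t)\,dt=NK(\mu).
\]
Knowing $e^UX$ is the same as knowing $(\hat X,T+U)$. Given this pair, $U$ and $-T$ differ by a constant. Hence
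\[
h(\mu)-NK(\mu)\le h(U\mid\hat X,T+U)=h(T\mid\hat X,T+U)\le h(T\mid\hat X)=-a_N .
\]

\emph{Step 2: test densities.} Fix $n\ge1$ and let $\hat X^n$ be the rescaling of $(X_1,\ldots,X_n)$. Let $\mu_n$ be the conditional density of $-T_n$ given $\hat X^n$. It is a random density, which almost surely has finite entropy and finite first moment. We claim that
\begin{equation}\label{eq:increments}
\EE\,h(\mu_n)=-a_n,\qquad \EE\,K(\mu_n)=a_{n+1}-a_n .
\end{equation}
The first identity is the definition of $a_n$. For the second, put $V=e^{-T_n}X_{n+1}$. Given $\hat X^n$ and $-T_n=t$, the variable $V$ has density $f_t$. Therefore
\[
\EE K(\mu_n)=\MI(T_n;V\mid\hat X^n)=h(T_n\mid\hat X^n)-h(T_n\mid\hat X^n,V).
\]
The vectors $(\hat X^n,V)=e^{-T_n}(X_1,\ldots,X_{n+1})$ and $\hat X^{n+1}$ determine each other, and $T_{n+1}-T_n$ is a function of either one. So the last entropy equals $h(T_{n+1}\mid\hat X^{n+1})=-a_{n+1}$, which proves \eqref{eq:increments}.

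\emph{Step 3: $a_n\ge a_1+\frac12\log n$.} Here $\hat X^1$ is the sign of $X_1$ and $T_1=\log|X_1|$. Let $\mu$ have finite entropy and finite first moment. We apply the entropy power inequality conditionally on the sign, and then use the convexity of $z\mapsto\log(1+e^z)$:
\[
K(\mu)=h(U+T_1\mid\hat X^1)-h(T_1\mid\hat X^1)\ge\frac12\log\big(1+e^{2h(\mu)+2a_1}\big).
\]
Take $\mu=\mu_n$ and average. By \eqref{eq:increments} and the same convexity, $a_{n+1}-a_n\ge\frac12\log(1+e^{2a_1-2a_n})$. This says that $e^{2a_{n+1}}\ge e^{2a_n}+e^{2a_1}$, and the claim follows. Comparison with the density $\frac12e^{-|t|}$ gives $-a_1\le h(T_1)\le B+\log2$.

\emph{Step 4: the lower bound.} Use $\mu_n$ in the infimum defining $\Lambda_N$ and average. By \eqref{eq:increments}, $\Lambda_N\le a_n+N(a_{n+1}-a_n)$. Thus $\Lambda_N$ is finite, and
\[
\Lambda_N-a_{n+1}\le\Big(1-\frac1N\Big)(\Lambda_N-a_n)\qquad\text{for all }n\ge1 .
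\]
Let $m=\max(1,\lfloor N/4\rfloor)$. Then $m\ge N/8$ and $(1-1/N)^{N-m}\le\frac12$. Also $a_m\le\Lambda_m\le\Lambda_N$. Iterating from $n=m$ to $n=N-1$ gives $\Lambda_N-a_N\le\frac12(\Lambda_N-a_m)$. With Step 3,
\[
a_N\ge\frac12\Lambda_N+\frac12a_1+\frac14\log\frac N8 .
\]
Subtract $\frac12\log N$ and note that $\frac14\log8<1$.
\end{proof}

Step 3 is in the spirit of the Zamir--Feder inequality \cite{zf}. It is an entropic counterpart of the superadditivity of the inverse variance of Pitman estimators \cite{kybm}.

\begin{proof}[Proof of Theorem \ref{thm:order}]
Since $\min(x^4,Nx^2)\ge x^2-\frac14$, we have $M_N\ge\frac34$. The bound $R_N\ge-C$ and \eqref{eq:order} now follow from \eqref{eq:B}, Lemmas \ref{lem:formula} and \ref{lem:energy}, and Proposition \ref{prop:variational}. The last assertion follows from these bounds and $D_N\ge0$.
\end{proof}

For Theorem \ref{thm:limit} we need the exact limit of $A_N$.

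\begin{prop}[limit of the roughness term]\label{prop:limitA}
For all $N$ we have $A_N\le\frac12\log\frac J{2\pi e}$. If $m_4<\infty$, then $A_N\to\frac12\log\frac J{2\pi e}$, also when $J=\infty$.
\end{prop}

\begin{proof}
For the upper bound we may assume $J<\infty$. Let $\xi=(xf)'/f$, so that $xg'=\xi g$. The functions $t\mapsto g(\pm e^t)$ belong to $W^{1,1}(\RR)$, and so $\EE\xi(X_1)=0$. By \eqref{eq:posterior}, $p_\omega'(t)=p_\omega(t)\sum_i\xi(e^t\omega_i)$. Hence
\[
\EE\int\frac{(p'_{\hat X})^2}{p_{\hat X}}=\EE\Big(\sum_i\xi(X_i)\Big)^2=NJ .
\]
Stam's and Jensen's inequalities give $a_N\le\frac12\log\frac{NJ}{2\pi e}$.

Now assume $m_4<\infty$. Take $\phi\in C_c^\infty(\RR\setminus\{0\})$ and put $\phi_1=x\phi'$. Suppose that $b=\EE\phi_1(X_1)$ and $v=\EE\phi(X_1)^2$ are positive. With $L=\sup|x\phi_1'|$, we have $|\phi_1(e^tx)-\phi_1(x)|\le L|t|$. Fix $0<\eta<b/3$ and let $\delta=\eta/L$. Define
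\[
\Phi_\omega(t)=\frac1{\sqrt N}\sum_{i=1}^N\big(\phi(e^t\omega_i)-\EE\phi(X_1)\big),
\qquad\text{so that}\qquad \Phi_\omega'(t)=\frac1{\sqrt N}\sum_{i=1}^N\phi_1(e^t\omega_i).
\]
Call $\omega$ \emph{good} if $\Phi'_\omega\ge(b-3\eta)\sqrt N$ on $[-\delta,\delta]$. Consider the event
\[
G=\Big\{|T|\le\delta,\ \ \frac1N\sum_i\phi_1(X_i)\ge b-\eta\Big\}.
\]
On $G$ the point $\hat X$ is good, because $e^t\hat X=e^{t-T}X$ and $|t-T|\le2\delta$ when $|t|\le\delta$. Chebyshev's inequality gives $\PP(G^c)=O(1/N)$.

Let $\gamma_v$ be the centered Gaussian density of variance $v$, and put
\[
q_\omega(t)=\Big(1-\frac1N\Big)\ind_{\{\omega\text{ good},\ |t|\le\delta\}}\,(b-3\eta)\sqrt N\,\gamma_v(\Phi_\omega(t))+\frac{e^{-|t|}}{2N}.
\]
For good $\omega$, the substitution $u=\Phi_\omega(t)$ shows that $\int q_\omega\le1$, and this is obvious for the other $\omega$. Therefore $-a_N\le-\EE\log q_{\hat X}(T)$. Keep only the first term of $q$ on $G$, and only the second on $G^c$. Since $\EE\,\Phi_{\hat X}(T)^2=\Var\phi(X_1)\le v$, we get
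\[
-a_N\le\PP(G)\log\frac{\sqrt{2\pi v}}{(1-\frac1N)(b-3\eta)\sqrt N}+\frac12+\PP(G^c)\log(2N)+\EE|T| .
\]
Here $\PP(G^c)\log N\to0$. Also $\EE|T|=\EE\log^+Q_N+E_N/N\le\EE|Q_N-1|+E_N/N\to0$. It follows that
\[
\liminf_{N\to\infty}A_N\ge\frac12\log\frac{(b-3\eta)^2}{2\pi ev}.
\]
Let $\eta\to0$ and take the supremum over $\phi$, using \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
If $m_4=\infty$, then $D_N\ge a_1+E_N\to\infty$. If $m_4<\infty$, Lemmas \ref{lem:formula} and \ref{lem:energy} and Proposition \ref{prop:limitA} give
\[
D_N\to\frac12\log\frac J{2\pi e}+\frac{m_4-1}4+\frac12\log\pi,
\]
which is \eqref{eq:limit}.

Suppose that the limit is finite, and put $w=(m_4-1)/2$. Integration by parts gives $\EE[\xi(X_1)(X_1^2-1)]=-2$, so $Jw\ge2$ by Cauchy--Schwarz. The limit is therefore at least $\frac12(w-1-\log w)\ge0$. It can vanish only if $w=1$ and Cauchy--Schwarz is an equality. This forces $(xf)'=(1-x^2)f$, so $f$ is a multiple of $\gamma$ on each half-line. Conversely, for such $f$ we have $p_{\hat X}=\nu_N$, and so $D_N=0$.
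\end{proof}

\section{Explicit rates of entropic chaos}\label{sec:rates}

We now estimate the roughness term by the Hellinger distance $d(t)$ between $f$ and its dilations.

\begin{lem}[Hellinger bounds]\label{lem:hellinger}
Let $f$ be admissible. For every $\epsilon>0$,
\begin{align}
R_N+\frac12\log N&\le\log\frac1\epsilon+N\sum_{j\ge1}d(2^{-j}\epsilon)^2,\label{eq:hell-upper}\\
D_N+\frac12\log N\ge a_N&\ge-\log\int_\RR\rho(t)^N\,dt .\label{eq:hell-lower}
\end{align}
Moreover, for each $t_0>0$ there are $c,C>0$ such that $\int_{|t|\ge t_0}\rho^N\le Ce^{-cN}$ for $N\ge3$.
\end{lem}

\begin{proof}
Let $\mu$ be uniform on $[0,\epsilon]$, so that $h(\mu)=\log\epsilon$. Write $U\sim\mu$ as $\sum_j\beta_jt_j$, where $t_j=2^{-j}\epsilon$ and the $\beta_j$ are independent fair bits. By the chain rule and independence,
\[
K(\mu)=\sum_j\MI\big(\beta_j;e^UX_1\mid(\beta_i)_{i<j}\big)\le\sum_j\MI\big(\beta_j;e^UX_1\mid(\beta_i)_{i\ne j}\big)=\sum_j\MI(\beta_j;e^{\beta_jt_j}X_1).
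\]
Relative entropy is at most the $\chi^2$ divergence, so the $j$-th term is at most
\[
\int\frac{(f-f_{t_j})^2}{2(f+f_{t_j})}\le d(t_j)^2 .
\]
This proves \eqref{eq:hell-upper}.

The first inequality in \eqref{eq:hell-lower} comes from Lemma \ref{lem:formula}. For the second, Jensen's inequality gives $h(p)\le2\log\int\sqrt p$, and then
\[
-a_N\le\log\EE\Big(\int\sqrt{p_{\hat X}}\Big)^2=\log\int\Big(\EE\int\sqrt{p_{\hat X}(u)\,p_{\hat X}(u-t)}\,du\Big)dt .
\]
The inner expectation is the Hellinger affinity between the laws of $(\hat X,T)$ and $(\hat X,T+t)$. These are the images of $f^{\otimes N}$ and $f_t^{\otimes N}$ under one bijection, so the affinity equals $\rho(t)^N$.

Finally, split the integral defining $\rho(t)$ at $|x|=e^{t/2}$. The Cauchy--Schwarz and Markov inequalities give $\rho(t)\le2\sqrt{2B/|t|}$, so $\rho^3$ is integrable. Since $\rho$ is continuous and $\rho(t)<1$ for $t\ne0$, we also have $\sup_{|t|\ge t_0}\rho<1$.
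\end{proof}

The next lemma, proved in the Appendix, converts smoothness under translations into smoothness under dilations.

\begin{lem}[from translations to dilations]\label{lem:dilation}
Let $p\in\{1,2\}$, $0<s\le1$ and $k>0$. Suppose that $u\in L^p(\RR)$ satisfies $\|u(\cdot+z)-u\|_{L^p}=O(|z|^s)$ and $\int|x|^k|u|^p<\infty$. Then
\[
\|e^{-t/p}u(e^{-t}\,\cdot)-u\|_{L^p}\le C\min(1,|t|)^{sk/(k+ps)} .
\]
\end{lem}

\begin{thm}[explicit rates]\label{thm:rates}
Let $f$ be admissible with $m_k<\infty$ for some $k\ge2$. Put $r_N=1$ if $k\ge4$, and $r_N=N^{2-k/2}$ if $k<4$. For $N\ge2$ the following hold.
\begin{enumerate}
\item[(i)] If $d(t)^2=O(|t|^\alpha)$ for some $\alpha>0$, then $D_N\le(\frac1\alpha-\frac12)\log N+Cr_N$. If in addition $k\ge4$ and $d(t)^2\ge c|t|^\alpha$ near $0$, then $D_N=(\frac1\alpha-\frac12)\log N+O(1)$.
\item[(ii)] If $I(f\mid\gamma)<\infty$, then $D_N\le\frac1k\log N+Cr_N$.
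\item[(iii)] If $f\in\mathcal B^q$, then $D_N\le(\frac1q+\frac1k-\frac12)\log N+Cr_N$.
\end{enumerate}
\end{thm}

\begin{proof}
For $2\le k\le4$ we have $\min(x^4,Nx^2)\le N^{2-k/2}|x|^k$. Hence $M_N\le Cr_N$ for every $k\ge2$. The upper bound in (i) follows from \eqref{eq:order} and \eqref{eq:hell-upper} with $\epsilon=N^{-1/\alpha}$. For the lower bound, use $\rho\le e^{-d^2/2}$ and the last statement of Lemma \ref{lem:hellinger} to get $\int\rho^N\le CN^{-1/\alpha}$, and apply \eqref{eq:hell-lower}.

In case (ii) we have $\sqrt f\in H^1(\RR)$. Lemma \ref{lem:dilation} with $u=\sqrt f$, $p=2$ and $s=1$ shows that (i) applies with $\frac1\alpha=\frac12+\frac1k$. In case (iii), use $d(t)^2\le\|f_t-f\|_{L^1}$ and Lemma \ref{lem:dilation} with $u=f$, $p=1$ and $s=q$. This gives $\frac1\alpha=\frac1q+\frac1k$.
\end{proof}

\begin{rmk}
The Laplace density of unit energy has $J=1$ and $m_4=6$, so $D_N\to\frac34-\frac12\log2$. The uniform density on $[-\sqrt3,\sqrt3]$ has $\rho(t)=e^{-|t|/2}$, so $D_N=\frac12\log N+O(1)$. The latter has infinite Fisher information and is not covered by \eqref{eq:old}.
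\end{rmk}

The next theorem is proved in the Appendix.

\begin{thm}[optimality]\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k\ge2$ there is a smooth admissible $f$, with $I(f\mid\gamma)<\infty$ and $m_k<\infty$, such that for all large $N$
\[
D_N\ge\begin{cases}\frac1k\log N-C\log\log N,&k\ge4,\\ cN^{2-k/2}(\log N)^{-2},&k<4.\end{cases}
\]
\item[(ii)] For every positive sequence $\epsilon_N\to0$ there is a bounded, compactly supported, admissible $f$ such that $D_N/N\ge\epsilon_N$ for all large $N$.
\end{enumerate}
\end{thm}

Part (ii) separates rescaling from conditioning: for conditioned measures, boundedness and moments are enough for a polynomial rate \cite{hm}.

We end the section with arbitrary sequences on the sphere. The estimates \cite[Theorem 4.17]{hm} and \cite[Theorem 28]{ct} require moments of order $6$ and $4+\epsilon$, respectively, and contain an error $N^{-\eta}$ with $\eta<1/8$. Both rely on the HWI inequality. Applying that inequality in $\RR^N$, to the angular version introduced in \cite{ct}, gives more.

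\begin{prop}[general sequences]\label{prop:general}
Let $f$ be admissible, let $N\ge3$, and let $F^N$ be a probability measure on $S^{N-1}$. If $I(f\mid\gamma)\le M$ and $I(F^N\mid\sigma^N)\le MN$, then
\[
\Big|\frac1NH(F^N\mid\sigma^N)-H(f\mid\gamma)\Big|\le\sqrt{3M}\ \frac{W_2(F^N,f^{\otimes N})+\sqrt2}{\sqrt N}.
\]
\end{prop}

\begin{proof}
Let $\check F^N$ be the law of $|Z|Y/\sqrt N$, where $Y\sim F^N$ and $Z\sim\gamma^{\otimes N}$ are independent. Its density with respect to $\gamma^{\otimes N}$ at $x$ is $\frac{dF^N}{d\sigma^N}(\hat x)$. As in \cite[Lemma 25, Proposition 35]{ct}, the identity $\EE|Z|^{-2}=1/(N-2)$ then gives
\[
H(\check F^N\mid\gamma^{\otimes N})=H(F^N\mid\sigma^N),\qquad I(\check F^N\mid\gamma^{\otimes N})=\frac N{N-2}I(F^N\mid\sigma^N)\le3MN .
\]
Also $W_2(\check F^N,F^N)^2\le\EE(|Z|-\sqrt N)^2\le\EE(|Z|^2-N)^2/N=2$. The Gaussian HWI inequality (\cite{ov}, \cite[Corollary 20.13]{villani}) states that
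\[
H(\mu\mid\gamma^{\otimes N})-H(\nu\mid\gamma^{\otimes N})\le W_2(\mu,\nu)\sqrt{I(\mu\mid\gamma^{\otimes N})}
\]
for $\mu,\nu$ with finite second moments. Apply it to $\check F^N$ and $f^{\otimes N}$, in both orders.
\end{proof}

\section{Chaos in \texorpdfstring{$L^1$}{L1}}\label{sec:L1}

Information inequalities also control the marginals. In this section $k$ is the number of variables retained.

\begin{thm}[$L^1$ chaos on Besov spaces]\label{thm:L1}
Let $f\in\mathcal B^q$ be a probability density with $m_2=1$ and $m_{2+\delta}<\infty$, where $0<\delta\le2$. There is a constant $C$ such that, for all $1\le k\le N$,
\[
\|\Pi_k\hat f^N-f^{\otimes k}\|_{L^1}\le C\,k\,N^{-\delta q/(2+\delta+q)} .
\]
\end{thm}

\begin{proof}
We may assume $k\le N/2$, since otherwise the bound is trivial. Let $Y=(X_1,\ldots,X_k)$. There are at least $N/(2k)$ disjoint blocks of length $k$ among $X_1,\ldots,X_{N-1}$. They are independent, and each has the same joint law with $|X|^2$ as $Y$. Therefore
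\[
\frac N{2k}\,\MI(Y;T)\le\MI\big(X_1,\ldots,X_{N-1};|X|^2\big)=h(|X|^2)-h(X_N^2)\le\log N+C .
\]
Here $h(|X|^2)\le1+\log N$ because $|X|^2$ is positive with mean $N$, and $h(X_N^2)$ is finite by admissibility and \eqref{eq:B}.

By Pinsker's inequality, the law of $(Y,T)$ is within $C\sqrt{k\log N/N}$ of the product of its marginals in $L^1$. The map $(y,t)\mapsto e^{-t}y$ sends the first law to $\Pi_k\hat f^N$ and the second to $\EE f_{-T}^{\otimes k}$. Thus
\[
\|\Pi_k\hat f^N-f^{\otimes k}\|_{L^1}\le C\sqrt{\frac{k\log N}N}+k\,\EE\|f_{-T}-f\|_{L^1}.
\]
Let $\alpha=q(2+\delta)/(2+\delta+q)<1$. By Lemma \ref{lem:dilation}, the bound $\min(1,|T|)\le2|Q_N-1|$ and Jensen's inequality, the last expectation is at most $C(\EE|Q_N-1|)^\alpha$.

The von Bahr--Esseen inequality \cite{vbe} states that $\EE|\sum_iV_i|^r\le2\sum_i\EE|V_i|^r$ for independent centered $V_i$ and $1\le r\le2$. With $r=1+\delta/2$ it gives $\EE|Q_N-1|\le CN^{-\delta/(2+\delta)}$. The resulting exponent $\delta q/(2+\delta+q)$ is at most $2/5$, so the square root term can be absorbed.
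\end{proof}

\begin{rmk}
The exponent in \cite[Theorem 10]{ct} is $\delta/(k+5+\delta+r(2+\delta))$, for $f$ in the almost Lipschitz class $\operatorname{ALip}(r)$. Through the inclusion of that class in a Besov space stated in \cite[Lemma 20]{ct}, Theorem \ref{thm:L1} gives the larger exponent $\delta/(4+\delta+r(2+\delta))$, which does not depend on $k$.
\end{rmk}

\section{Fisher information chaos}\label{sec:fisher}

Cortez and Tossounian proved that $I(\hat f^N\mid\sigma^N)\le(N-1)I(f\mid\gamma)$, and that $\frac1NI(\hat f^N\mid\sigma^N)$ tends to $I(f\mid\gamma)$ \cite[Proposition 36, Theorem 34]{ct}. We bound the gap in their inequality. For a Lipschitz function $\phi$, write $\ell(\phi)=|\phi(0)|+\Lip(\phi)$.

\begin{thm}[quantitative Fisher information chaos]\label{thm:fisher}
Let $f$ be admissible with $I(f\mid\gamma)<\infty$ and $m_4<\infty$, and let $\psi=f'/f+x$. For all $N\ge2$ and all Lipschitz $\phi$,
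\begin{equation}\label{eq:fisher}
0\le I(f\mid\gamma)-\frac{I(\hat f^N\mid\sigma^N)}{N-1}\le\bigg(\|\psi-\phi\|_{L^2(f)}+\ell(\phi)\sqrt{\frac{m_4-1}{N-1}}\bigg)^2 .
\end{equation}
In particular, if $\psi$ is Lipschitz, then
\[
I(f\mid\gamma)\le NI(f\mid\gamma)-I(\hat f^N\mid\sigma^N)\le I(f\mid\gamma)+\ell(\psi)^2(m_4-1),
\]
so the rate is exactly of order $1/N$ unless $f=\gamma$. If $|\psi(x)-\psi(y)|\le C|x-y|^\theta$ on $\RR$ for some $\theta\in(0,1)$, the rate is $O(N^{-\theta})$.
\end{thm}

\begin{proof}
Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $w^\phi_{ij}(x)=x_i\phi(x_j)-x_j\phi(x_i)$. Then $\Omega_{ij}f^{\otimes N}=w_{ij}^\psi f^{\otimes N}\in L^1$. Rescaling commutes with rotations, so the density $u=d\hat f^N/d\sigma^N$ satisfies, in the weak sense,
\[
\Omega_{ij}u(\omega)=\EE[w^\psi_{ij}(X)\mid\hat X=\omega]\,u(\omega).
\]
On $S^{N-1}$ we have $|\nabla u|^2=\frac1N\sum_{i<j}(\Omega_{ij}u)^2$. By symmetry,
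\[
I(\hat f^N\mid\sigma^N)=\frac{N-1}2\,\EE\Big[\EE[w_{12}^\psi(X)\mid\hat X]^2\Big].
\]
For any $\chi\in L^2(f)$,
\begin{equation}\label{eq:wedge}
\EE\,w_{12}^\chi(X)^2=2\|\chi\|_{L^2(f)}^2-2\big(\EE X_1\chi(X_1)\big)^2 .
\end{equation}
Since $\EE X_1\psi(X_1)=0$, this equals $2I(f\mid\gamma)$ for $\chi=\psi$. Hence the middle term of \eqref{eq:fisher} is
\[
\frac12\,\EE\Var\big(w_{12}^\psi(X)\mid\hat X\big)\le\frac12\,\EE\big(w_{12}^\psi(X)-w_{12}^\phi(\hat X)\big)^2 .
\]
By \eqref{eq:wedge}, the $L^2$ norm of $w_{12}^\psi(X)-w_{12}^\phi(X)$ is at most $\sqrt2\|\psi-\phi\|_{L^2(f)}$.

Next, $w^\phi_{ij}(X)-w^\phi_{ij}(\hat X)=\hat X_iV_j-\hat X_jV_i$, where $V_i=\sqrt Q\,\phi(X_i)-\phi(\hat X_i)$. Writing $V_i=(\sqrt Q-1)\phi(X_i)+\phi(X_i)-\phi(\hat X_i)$, we find
\[
|V|\le\sqrt N\,|\sqrt Q-1|\,\big(|\phi(0)|+\Lip(\phi)(\sqrt Q+1)\big)\le\sqrt N\,\ell(\phi)\,|Q-1| .
\]
Lagrange's identity gives $\sum_{i<j}(\hat X_iV_j-\hat X_jV_i)^2\le N|V|^2$. Since $\EE(Q-1)^2=(m_4-1)/N$, symmetry yields
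\[
\EE\big(w^\phi_{12}(X)-w^\phi_{12}(\hat X)\big)^2\le\frac{2\,\ell(\phi)^2(m_4-1)}{N-1}.
\]
The triangle inequality proves \eqref{eq:fisher}. In the Lipschitz case take $\phi=\psi$. In the H\"older case, mollify $\psi$ at scale $N^{-1/2}$. Then $\|\psi-\phi\|_\infty\le CN^{-\theta/2}$ and $\ell(\phi)\le CN^{(1-\theta)/2}$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

We have found the order of the entropy deficit of $\hat f^N$, and its limit, for every admissible density. Two features of $f$ decide the rate: its tails, through $M_N$, and its behaviour under dilations, through $R_N$. Neither conditioned measures nor local limit theorems were needed.

Some questions remain. When $D_N\to\infty$, Theorem \ref{thm:order} identifies it only up to constant factors, although Theorem \ref{thm:rates}(i) gives an equivalent in many cases. For the Fisher information, we have the exact order when $\psi$ is Lipschitz, but no analogue of Theorem \ref{thm:order} or Theorem \ref{thm:limit}. We do not claim that the exponent in Theorem \ref{thm:L1} is optimal. Finally, on Boltzmann's sphere the sample is centered as well as rescaled, and it is natural to expect a version of \eqref{eq:limit} involving the Fisher matrix of location and scale.

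\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Let $L(s)=\EE e^{-sX_1^2}$ and $\Delta(s)=L(s)-e^{-s}$, which is nonnegative by Jensen's inequality. The formula $-\log y=\int_0^\infty(e^{-uy}-e^{-u})\,du/u$ and Fubini's theorem give
\begin{equation}\label{eq:frullani}
E_N=\frac N2\int_0^\infty\big(L(s)^N-e^{-Ns}\big)\frac{ds}s .
\end{equation}
By the mean value theorem,
\begin{equation}\label{eq:mvt}
Ne^{-(N-1)s}\Delta(s)\le L(s)^N-e^{-Ns}\le NL(s)^{N-1}\Delta(s).
\end{equation}
With $\lambda(z)=e^{-z}-1+z$ we have $\Delta(s)=\EE\lambda(sX_1^2)-\lambda(s)$, and $\frac13\min(z^2,z)\le\lambda(z)\le\min(z^2/2,z)$ for $z\ge0$. It follows that
\[
\Delta(s)\le\Big(s^2+\frac sN\Big)M_N\quad(s>0),\qquad\qquad \Delta(s)\ge s^2\Big(\frac{M_N}3-\frac12\Big)\quad(0<s\le1/N).
\]
Restricting \eqref{eq:frullani} to $s\le1/N$ gives $E_N\ge\frac1{4e}(\frac{M_N}3-\frac12)\ge\frac{M_N}{33}-1$. In particular $E_N\to\infty$ if $m_4=\infty$.

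For the upper bound, let $c=1-L(1)$. Markov's inequality gives $\PP(|X_1|\ge e^{-2B})\ge\frac12$, so $c$ is bounded below in terms of $B$. By convexity, $L(s)\le1-cs\le e^{-cs}$ for $s\le1$. The range $s\le1$ therefore contributes to \eqref{eq:frullani} at most
\[
\frac{N^2M_N}2\int_0^\infty e^{-cNs/2}\Big(s+\frac1N\Big)ds=\Big(\frac2{c^2}+\frac1c\Big)M_N .
\]
Since $\int_1^\infty e^{-sx^2}ds/s\le1+2|\log|x||$, the range $s\ge1$ contributes at most $\frac N2(1-c)^{N-1}(1+2B)$. This is bounded in terms of $B$ and tends to $0$. As $M_N\ge\frac34$, we obtain $E_N\le CM_N$.

Suppose finally that $m_4<\infty$. Then $\Delta(s)\le m_4s^2/2$, and $\Delta(s)/s^2\to(m_4-1)/2$ as $s\to0$. With $s=u/N$, the contribution of $s\le1$ is
\[
\frac12\int_0^NN\big(L(u/N)^N-e^{-u}\big)\frac{du}u .
\]
By \eqref{eq:mvt}, the integrand tends to $\frac12(m_4-1)ue^{-u}$ and is dominated by $\frac12m_4ue^{-cu/2}$. Hence $E_N\to(m_4-1)/4$.
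\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dilation}]
The maps $\mathcal V_tu=e^{-t/p}u(e^{-t}\,\cdot)$ form a group of isometries of $L^p$, so we may assume $0<|t|\le1$. Let $R\ge1$ and $0<\eta\le1$. Take a smooth mollifier $\zeta_\eta$ at scale $\eta$, and a smooth cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $v=\chi(\cdot/R)\,(u*\zeta_\eta)$. The hypotheses give
\[
\|u-v\|_{L^p}\le C(\eta^s+R^{-k/p}),\qquad \|(u*\zeta_\eta)'\|_{L^p}\le C\eta^{s-1},
\]
where the second bound uses $\int\zeta_\eta'=0$. Differentiating $\mathcal V_tv$ in $t$,
\[
\|\mathcal V_tv-v\|_{L^p}\le|t|\,\|v/p+xv'\|_{L^p}\le C|t|(1+R\eta^{s-1}).
\]
Choose $\eta=|t|^{k/(k+ps)}$ and $R=\eta/|t|$. Then $R^{-k/p}=\eta^s$ and $|t|\le\eta^s$, so $\|\mathcal V_tu-u\|_{L^p}\le C\eta^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Dilating $f$ does not change $d$ or $\rho$, so in each example the energy can be normalized at the end.

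\emph{Part (i), $k<4$.} Take a smooth positive density proportional to $|x|^{-k-1}(\log|x|)^{-2}$ for large $|x|$. It has finite Fisher information and $m_k<\infty$. Also $M_N\ge N^2\PP(X_1^2>N)\ge cN^{2-k/2}(\log N)^{-2}$, and Theorem \ref{thm:order} applies.

\emph{Part (i), $k\ge4$.} Let $\zeta$ be a probability density supported in $[0,1]$ such that $\sqrt\zeta$ is smooth on $\RR$. Put
\[
f(x)=\sum_{j\ge1}\frac{p_j}{\delta_j}\,\zeta\Big(\frac{x-4^j}{\delta_j}\Big),\qquad p_j=c_0\,4^{-jk}j^{-2},\quad\delta_j=4^{-jk/2},
\]
where $c_0$ makes $\sum_jp_j=1$. The series $\sum_jp_j4^{jk}$ and $\sum_jp_j\delta_j^{-2}$ converge, so $m_k$ and the Fisher information are finite.

Let $\tau_j=4^{-j}\delta_j$. For $\tau_j\le t\le\frac12$, multiplication by $e^t$ moves the $j$-th bump into $[4^j+\delta_j,2\cdot4^j]$, where $f$ vanishes. Hence $d(t)^2\ge p_j$ for $\tau_j\le|t|\le\frac12$. For large $N$, let $j$ be the largest index with $p_j\ge4\log N/N$. Then $j=O(\log N)$ and $4^{-jk}\le C(\log N)^3/N$. By Lemma \ref{lem:hellinger},
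\[
\int\rho^N\le2\tau_j+e^{-Np_j/2}+Ce^{-cN}\le C\Big(\frac{(\log N)^3}N\Big)^{\frac12+\frac1k}.
\]
The claim follows from \eqref{eq:hell-lower}.

\emph{Part (ii).} Choose $N_1<N_2<\cdots$ such that $\epsilon_N+N^{-1/2}\le4^{-j}$ for $N\ge N_j$, and let $\tau_j=e^{-N_{j+1}}$. For frequencies $\lambda_j$ to be chosen, define
\[
u(y)=Z^{-1/2}\big(2+\cos(\lambda_jy^2)\big)\quad\text{for }2^{-j}<y\le2^{1-j},\ j\ge1,
\]
and $u=0$ outside $(0,1]$. The constant $Z\in[1,9]$ makes $\int u^2=1$. The density $f(x)=u(\log x)^2/x$ is bounded and supported in $[1,e]$, and
\[
d(t)^2=\int\big(u(y+t)-u(y)\big)^2dy .
\]
We claim that, if $\lambda_j$ is large enough, then
\begin{equation}\label{eq:chirp}
d(t)^2\ge2^{-j}/36\qquad\text{for all }|t|\ge\tau_j .
\end{equation}
We may take $t>0$. The points $y\in(0,1]$ with $y+t>1$ contribute at least $\min(t,1)/9$, which settles the case $t\ge2^{-j-1}$.

For $\tau_j\le t\le2^{-j-1}$, we integrate only over $2^{-j}<y\le\frac32\,2^{-j}$, where $y$ and $y+t$ lie in the same dyadic interval. With $\alpha=\lambda_j(y+t)^2$ and $\beta=\lambda_jy^2$, the integrand is $Z^{-1}$ times
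\[
(\cos\alpha-\cos\beta)^2=1+\tfrac12\cos2\alpha+\tfrac12\cos2\beta-\cos(\alpha+\beta)-\cos(\alpha-\beta).
\]
Each of the four phases has a monotone derivative in $y$ that is at least $2\lambda_j\tau_j$. After an integration by parts, each oscillating term contributes $O(1/(\lambda_j\tau_j))$, with an absolute constant. So $d(t)^2\ge\frac19(2^{-j-1}-C/(\lambda_j\tau_j))$, and \eqref{eq:chirp} holds for large $\lambda_j$.

Now $\rho$ vanishes outside $[-1,1]$. For $N_j\le N<N_{j+1}$ we therefore have
\[
\int\rho^N\le2\tau_j+2e^{-2^{-j}N/72}\le4e^{-2^{-j}N/72}.
\]
By \eqref{eq:hell-lower} and the choice of $N_j$,
\[
D_N\ge\frac{2^{-j}N}{72}-\log4-\frac12\log N\ge\frac{2^j}{72}\big(N\epsilon_N+\sqrt N\big)-\log4-\frac12\log N .
\]
This is at least $N\epsilon_N$ once $j$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vbe} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965), 299--303.

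\bibitem{cclLV} E. A. Carlen, M. C. Carvalho, J. Le Roux, M. Loss and C. Villani, Entropy and chaos in the Kac model, \emph{Kinet. Relat. Models} 3 (2010), 85--122.

\bibitem{carrapatoso} K. Carrapatoso, Quantitative and qualitative Kac's chaos on the Boltzmann's sphere, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 993--1039.

\bibitem{ce} K. Carrapatoso and A. Einav, Chaos and entropic chaos in Kac's model without high moments, \emph{Electron. J. Probab.} 18 (2013), no. 78, 1--38.

\bibitem{cb} B. S. Clarke and A. R. Barron, Information-theoretic asymptotics of Bayes methods, \emph{IEEE Trans. Inform. Theory} 36 (1990), 453--471.

\bibitem{cf} R. Cortez and J. Fontbona, Quantitative uniform propagation of chaos for Maxwell molecules, \emph{Comm. Math. Phys.} 357 (2018), 913--941.

\bibitem{ct} R. Cortez and H. Tossounian, Chaos for rescaled measures on Kac's sphere, \emph{Electron. J. Probab.} 28 (2023), 1--29. Statements are numbered as in arXiv:2204.05406.

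\bibitem{dct} A. Dembo, T. M. Cover and J. A. Thomas, Information theoretic inequalities, \emph{IEEE Trans. Inform. Theory} 37 (1991), 1501--1518.

\bibitem{efroimovich} S. Yu. Efroimovich, Information contained in a sequence of observations, \emph{Problems Inform. Transmission} 15 (1979), 178--189.

\bibitem{fg} N. Fournier and A. Guillin, From a Kac-like particle system to the Landau equation for hard potentials and Maxwell molecules, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 157--199.

\bibitem{hm} M. Hauray and S. Mischler, On Kac's chaos and related problems, \emph{J. Funct. Anal.} 266 (2014), 6055--6157.

\bibitem{ho} D. Haussler and M. Opper, Mutual information, metric entropy and cumulative relative entropy risk, \emph{Ann. Statist.} 25 (1997), 2451--2492.

\bibitem{ih} I. A. Ibragimov and R. Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}, Springer, 1981.

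\bibitem{kac} M. Kac, Foundations of kinetic theory, in \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. III, Univ. of California Press, 1956, 171--197.

\bibitem{kybm} A. M. Kagan, T. Yu, A. Barron and M. Madiman, Contribution to the theory of Pitman estimators, arXiv:1302.3238.

\bibitem{nwf} G. L. Nemhauser, L. A. Wolsey and M. L. Fisher, An analysis of approximations for maximizing submodular set functions I, \emph{Math. Programming} 14 (1978), 265--294.

\bibitem{ov} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{rr} P. Ruckdeschel and H. Rieder, Fisher information of scale, arXiv:1005.0983.

\bibitem{stam} A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, \emph{Information and Control} 2 (1959), 101--112.

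\bibitem{villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{zf} R. Zamir and M. Feder, A generalization of the entropy power inequality with applications, \emph{IEEE Trans. Inform. Theory} 39 (1993), 1723--1728.

\end{thebibliography}

\end{document}
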